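\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\F}{\mathsf{F}}
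\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ca}[1]{\langle #1\rangle}
\newcommand{\oZ}{\overline{Z}}

\title[Valuative universality on minor-closed classes]{The minor-closed classes of matroids on which the Tutte polynomial is valuatively universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minor-closed classes of matroids on which every valuative invariant is a linear function of the Tutte polynomial. Ferroni and Schr\"oter found the four maximal classes under the additional hypothesis of closure under duality, and asked for the general case. We show that there are exactly $63$ maximal classes. Each has at most five excluded minors, and universality on a minor-closed class is decided by its members with at most six elements. We also solve the version of the problem in which the linear functions must be defined over the integers. There the number of maximal classes is $74$.
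\end{abstract}

\maketitle

\section{Introduction}

\noindent A matroid invariant is \emph{valuative} if it respects the linear relations among indicator functions of base polytopes. The Tutte polynomial $T$ is valuative \cite{AFR,Speyer}, and so is Derksen's $\mathcal G$-invariant \cite{Derksen}. Derksen and Fink \cite{DF} proved that every rational valuative invariant is a linear function of $\mathcal G$. The Tutte polynomial is far from having this property. For matroids of rank $k$ on $n$ elements, the $\mathcal G$-invariants span a space of dimension $\binom nk$. The Tutte polynomials span one of dimension $k(n-k)+1$, as was shown by Kung \cite{Kung}, who also described the kernel of the specialization.

Ferroni and Schr\"oter \cite{FS} asked for the classes of matroids on which this loss of information does not occur. Call a class $\cC$ \emph{universal} if, for all $n$ and $k$, the Tutte polynomials and the $\mathcal G$-invariants of its members of size $n$ and rank $k$ span spaces of the same dimension. The main theorem of \cite{FS} states that there are four maximal universal classes among those closed under both minors and duality. Its authors posed the problem of removing the hypothesis of duality \cite[Problem~6.2]{FS}. They observed that the problem then splits into ten cases on five elements, and that it was not clear whether the branching ever stops. They also asked whether each maximal class has finitely many excluded minors \cite[Question~6.3]{FS}. We settle both points.

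We write $\Ex(\mathcal A)$ for the class of matroids with no minor in $\mathcal A$. For $a_1\ge\dots\ge a_d\ge0$ and $c\ge 0$, let
\[
\ca{a_1,\dots,a_d;c}=\U_{a_1,a_1+1}\oplus\dots\oplus\U_{a_d,a_d+1}\oplus\U_{c,c}.
\]
We call these \emph{cactus matroids}. For a partition $\mu$ with at least two parts, let $\Theta_\mu$ be the dual of the loopless rank two matroid whose parallel classes have sizes $\mu_1,\mu_2,\dots$. The matroids that we need on four and five elements are
\begin{gather*}
\B=\ca{1,0;1},\quad \D=\ca{1,1;0},\quad \PP=\U_{1,3}\oplus\U_{1,1},\quad \T_{2,4}=\Theta_{211},\\
\U_{3,5}=\Theta_{11111},\quad \V=\Theta_{2111},\quad \W=\Theta_{221},\quad \Y=\Theta_{311},\quad \X=\Theta_{32}=\ca{2,1;0}.
\end{gather*}
The set $\cQ=\{\U_{3,5},\V,\W,\Y\}$ consists of the connected matroids of rank three on five elements. On six elements we need
\[
\cS=\{\ca{2,0;2},\ \ca{1,1;2},\ \ca{3,0;1},\ \ca{2,1;1},\ \ca{3,1;0},\ \ca{2,2;0}\}.
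\]
For $\Q\in\cQ$ and $\N\in\cS$, put $\cD(\Q,\N)=\Ex\bigl(\{\PP,\N\}\cup(\cQ\smallsetminus\{\Q\})\bigr)$.

\begin{lettertheorem}\label{thm:A}
A minor-closed class of matroids is universal if and only if it is contained in one of the following $63$ classes, none of which contains another.
\begin{enumerate}[\normalfont(a)]
\item $\Ex(\B)$, $\Ex(\D,\U_{2,4})$ and $\Ex(\D,\T_{2,4})$.
\item $\Ex(\PP,\ca{2,0;1})$, $\Ex(\PP,\ca{1,1;1})$ and $\Ex(\PP,\ca{3,0;0})$.
\item $\Ex(\PP,\X,\Y)$, $\Ex(\PP,\X,\V,\W)$ and $\Ex(\PP,\X,\U_{3,5},\V)$.
\item The $24$ classes $\cD(\Q,\N)$ with $\Q\in\cQ$ and $\N\in\cS$.
\item The duals of the $30$ classes in {\normalfont(b)}, {\normalfont(c)} and {\normalfont(d)}.
\end{enumerate}
\end{lettertheorem}

The classes in (a) are three of the four found in \cite{FS}. The fourth, $\Ex(\PP,\PP^*)$, is no longer maximal. The other $60$ classes are new.

\begin{lettertheorem}\label{thm:B}
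Every maximal universal minor-closed class has at most five excluded minors, each with at most six elements. A minor-closed class is universal if and only if its members with at most six elements form a universal class. Here six cannot be replaced by five.
\end{lettertheorem}

Equality of dimensions is the criterion used throughout \cite{FS}, including in the discussion of the problem above. The definition given there \cite[Definition~2.3]{FS}, read literally, asks for more. It requires every valuative invariant with values in an abelian group to factor through a homomorphism defined on all of $\ZZ[x,y]$. We call a class with this property \emph{integrally universal}. The two notions differ (see Section~\ref{sec:final}), so we classify these classes too. Let $\F_7$ be the Fano matroid, and put
\begin{align*}
\cR_0&=\{\F_7^*,\ \Theta_{222}\oplus\U_{0,1},\ \ca{1,1,1;1},\ \ca{2,0,0;2},\ \ca{1,1,0;2},\ \ca{3,0,0;1}\},\\
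\cR_1&=\cR_0\cup\{\ca{2,1,0;1}\},\qquad \cR_2=\cR_0\cup\{\ca{3,1,0;0},\ \ca{2,2,0;0}\}.
\end{align*}

\begin{lettertheorem}\label{thm:C}
A minor-closed class of matroids is integrally universal if and only if it is contained in one of the following $74$ classes, none of which contains another.
\begin{enumerate}[\normalfont(a)]
\item $\Ex(\B)$ and $\Ex(\D,\U_{2,4})$.
\item The three classes of Theorem~\ref{thm:A}{\normalfont(b)}, $\Ex(\PP,\X,\V,\W)$ and $\Ex(\PP,\X,\U_{3,5},\V)$.
\item The six classes $\cD(\Y,\N)$ with $\N\in\cS$, and the three classes $\cD(\W,\N)$ with $\N\in\{\ca{2,0;2},\ca{1,1;2},\ca{3,0;1}\}$.
\item The $22$ classes $\cD(\W,\N)\cap\Ex(\N')$, where either $\N\in\{\ca{3,1;0},\ca{2,2;0}\}$ and $\N'\in\cR_1$, or $\N=\ca{2,1;1}$ and $\N'\in\cR_2$.
\item The duals of the $36$ classes in {\normalfont(b)}, {\normalfont(c)} and {\normalfont(d)}.
\end{enumerate}
Integral universality of a minor-closed class is decided by its members with at most seven elements, and seven cannot be replaced by six.
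\end{lettertheorem}

The analysis on four elements is that of \cite{FS}, and it reduces the problem to subclasses of $\Ex(\PP)$. Our main tool is a polynomial that counts sets of disjoint circuits. On $\Ex(\PP)$ it determines all valuative invariants, and the Tutte polynomial is equivalent to a monomial specialization of it. Universality thereby becomes a question about linear independence of explicit polynomials. No computer calculation is needed.

\section{Preliminaries}

\noindent We follow Oxley \cite{Oxley} for matroids, and we identify isomorphic matroids. Numbered references to \cite{FS} are to its arXiv version. For a class $\cC$, the \emph{stratum} $\cC_{n,k}$ consists of its members of size $n$ and rank $k$.

\subsection{Cactus matroids, thetas and Tutte polynomials}
A matroid is a cactus matroid exactly when its circuits are pairwise disjoint. The minors of $\ca{a_1,\dots,a_d;c}$ are obtained by repeatedly lowering an entry, or removing some $a_i$ and adding it to $c$.

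The circuits of $\Theta_\mu$ are the complements of its series classes, which have sizes $\mu_i$. It is connected exactly when $\mu$ has at least three parts. If the diagram of $\mu'$ fits inside that of $\mu$, then $\Theta_{\mu'}$ is a minor of $\Theta_\mu$. A \emph{theta} of a matroid is a connected restriction of corank two. Every theta is some $\Theta_\mu$.

For $\M$ of rank $k$ we have $T_\M(x+1,y+1)=\sum_S x^{k-\rk S}y^{|S|-\rk S}$. If $\M$ is connected and has at least two elements, then the lowest-degree part of $T(\M)$ is $\beta(\M)(x+y)$ with $\beta(\M)>0$. Moreover $\beta(\M)=1$ if $\M$ is series-parallel; see \cite{BO}.

\subsection{Valuative invariants and universality}
Let $\mathbf 1_\M$ be the indicator function of the base polytope of $\M$. An isomorphism invariant $f$ of matroids of size $n$ and rank $k$, with values in an abelian group $A$, is \emph{valuative} if every integer relation $\sum c_i\mathbf 1_{\M_i}=0$ implies $\sum c_if(\M_i)=0$.

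\begin{definition}
A class $\cC$ is \emph{integrally universal} if for all $n,k$ and every such $f$ there is a group homomorphism $\widehat f\colon\ZZ[x,y]\to A$ with $f=\widehat f\circ T$ on $\cC_{n,k}$. It is \emph{universal} if this holds whenever $A$ is a $\QQ$-vector space.
\end{definition}

By \cite[Theorem~1.4]{DF}, the second notion agrees with the one in the introduction. Both notions pass to subclasses and to dual classes. We will use the following consequence of the Smith normal form.
\begin{itemize}
\item[($*$)] If finitely many elements of a free abelian group are linearly independent over every field, then a homomorphism may send them to arbitrary elements of any abelian group. If they are independent over $\QQ$, the same holds when the target is a $\QQ$-vector space.
\end{itemize}

To disprove universality we use one family of invariants. Let $\nu_{\ell,j}(\M)$ be the number of pairs of sets $L\subseteq S$ with
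\[
|L|=\ell,\qquad \rk L=0,\qquad |S|=\ell+j+1,\qquad \rk S=j.
\]
The coefficients of $\mathcal G(\M)$ count the orderings of the ground set according to the ranks of their initial segments. Hence $\ell!\,(j+1)!\,(n-\ell-j-1)!\,\nu_{\ell,j}$ is a sum of such coefficients, and $\nu_{\ell,j}$ is an integer-valued valuative invariant. This gives the following.

\begin{lemma}\label{lem:nu}
If $\cC$ is universal, then $\nu_{\ell,j}$ satisfies every linear relation among Tutte polynomials of members of $\cC_{n,k}$. If $\cC$ is integrally universal, then it also satisfies every such integer relation that holds modulo an integer $m$.\qed
\end{lemma}

\subsection{Three known classes}
The class $\Ex(\B)$ consists of the elementary split matroids \cite{Berczi}. The classes $\Ex(\D,\U_{2,4})$ and $\Ex(\D,\T_{2,4})$ consist of the minimal matroids and of the uniform matroids, respectively, with loops and coloops added \cite[Section~4.3]{FS}. Here a minimal matroid is a circuit with one element replaced by a parallel class.

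\begin{proposition}\label{prop:known}
These three classes are universal, and the first two are integrally universal.
\end{proposition}

\begin{proof}
The first assertion is \cite[Theorem~B and Proposition~4.13]{FS}. For the second we check that the independence arguments of \cite{FS} work over every field, and apply ($*$).

By \cite{FSlarge}, the value of a valuative invariant on an elementary split matroid is an integer combination of its values on cuspidal matroids, with coefficients that do not depend on the invariant (see the proof of \cite[Theorem~B]{FS}). A cuspidal matroid is either uniform, or has rank function $\min\{k,|S|,r+|S\smallsetminus F|\}$ for a cyclic flat $F$ of rank $r<\min\{k,|F|\}$. In the second case, among the monomials of $T_\M(x+1,y+1)$ divisible by $xy$, the unique one of largest degree is $x^{k-r}y^{|F|-r}$, and it has coefficient one. In the first case there is no such monomial, and $x^k$ has coefficient one. So these Tutte polynomials are independent over every field.

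The members of $\Ex(\D,\U_{2,4})_{n,k}$ have Tutte polynomials with lowest-degree parts $x^ky^{n-k}$ and $x^\ell y^m(x+y)$, one for each $0\le\ell<k$ and $0\le m<n-k$. These are also independent over every field.
\end{proof}

\section{Circuit packings and a criterion for universality}

\noindent From now on we write $\cF=\Ex(\PP)$. A stratum of rank zero consists of one matroid, with Tutte polynomial $y^n$, so we assume $k\ge1$.

\begin{lemma}\label{lem:structure}
A matroid lies in $\cF$ if and only if the circuits contained in any non-spanning set are pairwise disjoint. A member of $\cF$ that is not a cactus matroid is the direct sum of some loops and a connected matroid $\N$ of corank at least two. Every circuit of $\N$ lies in a theta of $\N$, and every theta of $\N$ is spanning.
\end{lemma}

\begin{proof}
A matroid has two intersecting circuits exactly when it has a $\U_{1,3}$-minor. If a non-spanning set has such a minor, then adding an element outside its closure produces a $\PP$-minor. Conversely, if $\M/I$ has a restriction $\PP$, then $I$ together with the three parallel elements is a non-spanning set with a $\U_{1,3}$-minor. This proves the first claim. It follows that thetas, and components of corank at least two, are spanning.

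Let $C$ be a circuit of $\N$. As $\N$ is connected, $\N/C\ne\N\smallsetminus C$, so some circuit $C'$ of $\N/C$ is independent in $\N$. Then $C\cup C'$ has nullity two. It is connected, because $C'$ forms a circuit of $\N$ with a non-empty subset of $C$.
\end{proof}

In particular $\cF$ contains all cactus matroids and all $\Theta_\mu$, and it is closed under adding loops.

Give the variable $p_i$ weight $i$, and let $\Lambda_k$ be the quotient of $\ZZ[p_0,p_1,\dots]$ by the monomials of weight at least $k$. Put $\xi_i=1+p_i$. We write $g\mapsto\overline g$ for the ring homomorphism
\[
\Lambda_k\longrightarrow\ZZ[u,q]/(q^k),\qquad p_i\longmapsto uq^i .
\]

\begin{definition}
A \emph{packing} of $\M\in\cF_{n,k}$ is a possibly empty set $\pi$ of pairwise disjoint circuits with $\sum_{C\in\pi}\rk C<k$. The \emph{packing polynomial} of $\M$ is
\[
Z(\M)=\sum_{\pi}\ \prod_{C\in\pi}p_{\rk C}\ \in\Lambda_k ,
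\]
where the sum is over all packings. Its specialization is denoted by $\oZ(\M)$.
\end{definition}

For example, $Z\ca{a_1,\dots,a_d;c}=\xi_{a_1}\cdots\xi_{a_d}$, and adding a loop multiplies $Z$ by $\xi_0$. The next result is in the spirit of the relaxation formula of \cite{FSlarge} and of Hampe's expansion into nested matroids \cite{Hampe}.

\begin{proposition}\label{prop:valuation}
For every valuative invariant $f$ with values in $A$, there is a group homomorphism $\varphi\colon\Lambda_k\to A$ with $f=\varphi\circ Z$ on $\cF_{n,k}$.
\end{proposition}

\begin{proof}
Let $\M\in\cF_{n,k}$, and let $\Delta=\{z\in[0,1]^n:\sum z_i=k\}$. Write $z(S)=\sum_{i\in S}z_i$. The base polytope of $\M$ is cut out of $\Delta$ by the inequalities $z(S)\le\rk S$ for non-spanning $S$ \cite{Edmonds}. By Lemma~\ref{lem:structure}, these follow from the inequalities for non-spanning circuits. Let $h_C$ be the indicator function of $\{z\in\Delta:z(C)>|C|-1\}$. As functions on $\Delta$,
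\[
\mathbf 1_\M=\prod_C(1-h_C)=\sum_\pi\prod_{C\in\pi}(-h_C),
\]
where $C$ runs over the non-spanning circuits and $\pi$ over all sets of them.

Only packings contribute to this sum. Indeed, if two distinct circuits $C,C'$ meet, then their union spans and has nullity at least two. At a point where $h_Ch_{C'}\neq0$ we would have $z(C\cup C')>|C\cup C'|-2\ge k$, which is impossible. If the members of $\pi\neq\varnothing$ are disjoint and $\prod_{C\in\pi}h_C$ does not vanish at $z$, then $k\ge\sum z(C)>\sum\rk C$.

For a packing $\sigma$, let $\N_\sigma$ be the matroid whose bases are the $k$-sets containing no member of $\sigma$. It is the truncation to rank $k$ of the cactus matroid with set of circuits $\sigma$, which has rank $n-|\sigma|\ge k$. The first paragraph applied to $\N_\sigma$ gives $\mathbf 1_{\N_\sigma}=\prod_{C\in\sigma}(1-h_C)$. Writing $-h_C=(1-h_C)-1$ and expanding, we obtain
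\[
f(\M)=\sum_{\pi\text{ packing}}\ \sum_{\sigma\subseteq\pi}(-1)^{|\pi\smallsetminus\sigma|}f(\N_\sigma).
\]
The inner sum depends only on the multiset of ranks of the members of $\pi$. We take it as the value of $\varphi$ on the corresponding monomial, and let $\varphi$ vanish on monomials that never occur.
\end{proof}

\begin{proposition}\label{prop:tutte}
There are group homomorphisms in both directions between $\ZZ[x,y]$ and $\ZZ[u,q]/(q^k)$ that take $T(\M)$ to $\oZ(\M)$ and $\oZ(\M)$ to $T(\M)$, for all $\M\in\cF_{n,k}$.
\end{proposition}

\begin{proof}
Let $b_{t,w}$ be the number of sets of nullity $t$ and rank $w$. These numbers are the coefficients of $T_\M(x+1,y+1)$. Let $z_{t,w}$ be the coefficient of $u^tq^w$ in $\oZ(\M)$. For $w<k$ and $t+w\le n$, count the pairs $(\pi,S)$ in which $S$ is a set of size $t+w$ and $\pi$ is a set of $t$ disjoint circuits contained in $S$. Such an $S$ has rank at most $w$, so its number of circuits equals its nullity, and $\pi$ is a packing. Hence
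\[
\sum_{i=0}^w\binom{t+i}{t}b_{t+i,w-i}=\sum_{w'=0}^w\binom{n-t-w'}{w-w'}z_{t,w'} .
\]
Both sides are unitriangular with respect to the second index. So the $b_{t,w}$ with $w<k$ and the $z_{t,w}$ are integer linear functions of one another. Finally, $b_{t,k}=\binom n{t+k}b_{0,0}-\sum_{i=1}^kb_{t+i,k-i}$.
\end{proof}

A family in $\Lambda_k$ is a \emph{generating family} for $\cC_{n,k}\subseteq\cF$ if its integer span contains $Z(\M)$ for all $\M\in\cC_{n,k}$. It is \emph{free} over a field $K$ if the specializations of its members are linearly independent in $K[u,q]/(q^k)$.

\begin{corollary}\label{cor:criterion}
If $\cC_{n,k}\subseteq\cF$ has a generating family that is free over $\QQ$, then it is universal. If the family is free over every field, then $\cC_{n,k}$ is integrally universal.
\end{corollary}

\begin{proof}
We may assume that the family is finite. Write $f=\varphi\circ Z$. By ($*$) there is a homomorphism $\psi$ with $\psi(\overline g)=\varphi(g)$ for all $g$ in the family. Then $f=\psi\circ\oZ$ on $\cC_{n,k}$, and Proposition~\ref{prop:tutte} applies.
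\end{proof}

Generating families can be assembled according to the number of loops. For $g\in\Lambda_k$, let $\chi(g)=\overline g(-1,q)$. We identify it with the vector of coefficients of $1,q,\dots,q^{k-1}$.

\begin{lemma}\label{lem:levels}
Let $\cC_{n,k}\subseteq\cF$ and $d=n-k$. For $0\le e\le d$, let $G_e\subseteq \Lambda_k$ be a family whose integer span contains $Z(\M')$ for every loopless $\M'$ with $\M'\oplus\U_{0,d-e}\in\cC_{n,k}$. Then the elements $\xi_0^{d-e}g$ with $g\in G_e$ form a generating family. Suppose that their specializations satisfy a non-trivial relation over a field, and let $e$ be the largest index involved. Then the coefficients of the members of $G_e$ give a non-trivial relation among the vectors $\chi(g)$, $g\in G_e$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, divide by $(1+u)^{d-e}$, which is not a zero divisor, and set $u=-1$.
\end{proof}

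We call $e$ the \emph{level} of the relation. Unless stated otherwise we take $G_0=\{1\}$ and $G_1=\{1,p_1,\dots,p_{k-1}\}$, and then no relation has level $0$ or $1$.

\section{Universal subclasses of $\cF$}\label{sec:families}

\noindent Distinct monomials in $p_0$ and $p_1$ have distinct specializations. Hence $\cF_{n,k}$ is integrally universal for $k\le2$. \emph{Throughout this section $k\ge3$ and $d=n-k$.}

\subsection{One additional excluded minor}

\begin{proposition}\label{prop:single}
The classes $\Ex(\PP,\ca{2,0;1})$, $\Ex(\PP,\ca{1,1;1})$ and $\Ex(\PP,\ca{3,0;0})$ are integrally universal.
\end{proposition}

\begin{proof}
If $\M\in\cF$ has a packing with ranks $a_1\ge\dots\ge a_t$, then its union is not spanning, so $\ca{a_1,\dots,a_t;1}$ is a restriction of $\M$. In the first class this forces $t\le1$ or $a_1\le1$. So the monomials $p_0^ip_1^j$ and $p_m$, $m\ge2$, form a generating family. In the second class the monomials $p_0^i$ and $p_0^ip_m$, $m\geq 1$, do. In both cases they specialize to distinct monomials.

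Now let $\M$ lie in the third class. If $\M$ is loopless, then $Z(\M)$ is a combination of the monomials $p_1^bp_2^c$ and $p_m$, $m\ge3$. These specialize to distinct monomials $u^tq^w$, all with $t\le w$.

If $\M$ has a loop, then its circuits have at most three elements. A theta of $\M$ would have $k+2\ge5$ elements and at least three series classes, and hence a circuit with at least four elements. So $\M$ is a cactus matroid, and
\[
Z(\M)=\xi_0^a\xi_1^b\xi_2^c\qquad\text{with}\quad a\ge1,\quad a+b+c=d,\quad b+2c\le k.
\]
We claim that these products and the monomials above are free over every field. A non-trivial relation must involve one of the products. Let $a$ be the largest exponent of $\xi_0$ involved, and let $\gamma_b$ be the coefficient of $\xi_0^a\xi_1^b\xi_2^{d-a-b}$. The terms $u^tq^w$ of the relation with $t-w=a$ add up to
\[
u^a\sum_b\gamma_b(1+uq)^b,
\]
and this must vanish modulo $q^k$. So the non-zero polynomial $\sum_b\gamma_b(1+v)^b$, which has degree at most $k$, is a multiple of $v^k=((1+v)-1)^k$. Therefore $\gamma_k\ne0$ and $\gamma_0\ne0$. The term with $b=k$ has $c=0$, so $d-a=k$. The term with $b=0$ then has $c=k$, contradicting $b+2c\le k$.
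\end{proof}

\subsection{The connected members}
A \emph{doubled circuit} is a matroid obtained from a circuit by adding one parallel element to each of some of its elements.

\begin{lemma}\label{lem:connected}
Let $\N\in\cF$ be connected, of rank $k\ge3$ and corank $e\ge2$.
\begin{enumerate}[\normalfont(i)]
\item If $\N\in\Ex(\Y)$, then $Z(\N)=1+cp_{k-1}$ for some $c$.
\item If $\N\in\Ex(\V,\W)$, then $Z(\N)$ is a polynomial in $p_1$.
\item Suppose that $\N\in\Ex(\U_{3,5},\V)$ and that one of $\X,\Y,\W$ is not a minor of $\N$. Then either $\N$ is a doubled circuit, has a $\Y$-minor and satisfies $Z(\N)=\xi_1^{e-1}$, or $\N$ has a $\W$-minor and $Z(\N)=1+cp_{k-1}$ with
\begin{equation}\label{eq:table}
(k,e,c)\in\{(3,2,2),\ (3,3,4),\ (3,4,7),\ (4,2,3),\ (4,3,7),\ (4,4,14)\}.
\end{equation}
The triples $(3,2,2)$, $(4,2,3)$ and $(4,3,7)$ correspond to $\W$, $\Theta_{222}$ and $\F_7^*$.
\item If $\N\in\Ex(\cQ\smallsetminus\{\Q\})$ for some $\Q\in\cQ$, then $Z(\N)$ is determined by $\Q$, $k$ and $e$.
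\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}, every circuit lies in a theta $\Theta_\mu$, where $\mu$ is a partition of $k+2$ with at least three parts. Its circuits have sizes $k+2-\mu_i$.

(i) Here $\mu_1\le2$. So all circuits have rank at least $k-1$, and a packing has at most one member.

(ii) Here $\mu$ is $(1,\dots,1)$ or $(k,1,1)$, so the non-spanning circuits are parallel pairs.

(iii) Here $\mu$ has exactly three parts, and we cannot have both $\mu_1\ge3$ and $\mu_2\ge2$. So $\mu$ is $(k,1,1)$, $(2,2,1)$ or $(2,2,2)$.

Suppose that $(k,1,1)$ occurs. Then $\N$ has a $\Y$-minor, and a spanning circuit $C$ containing an element $a$ that is parallel to another element $a'$. For $b\notin C$, the set $C\cup b$ is a theta with a spanning circuit, so it is not $\Theta_{222}$. If it were $\Theta_{221}$, then $a$ would lie in a triangle. This triangle and $a'$ would form a non-spanning set containing intersecting circuits. So the theta is $\Theta_{k11}$, and $b$ is parallel to an element of $C$. Parallel classes have at most two elements by Lemma~\ref{lem:structure}. Hence $\N$ is a doubled circuit with $e-1$ parallel pairs.

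Otherwise $k=3$ and all thetas are $\Theta_{221}$, or $k=4$ and all thetas are $\Theta_{222}$. In both cases $\N$ has a $\W$-minor, and $Z(\N)=1+cp_{k-1}$ as in (i). If $k=3$, then $\N$ is simple and has no four collinear points. So every $5$-set is a theta and contains exactly two triangles. If $k=4$, then all circuits have four elements. Every $5$-set contains one, and it cannot contain two, as it would then be non-spanning. Double counting gives
\[
c\binom e2=2\binom{e+3}5\quad(k=3),\qquad\qquad ce=\binom{e+4}5\quad(k=4).
\]
The same count applies to any restriction to $k+5$ elements, and has no integer solution for $e=5$. So $e\le4$, which yields \eqref{eq:table}. For $(k,e)=(4,3)$, the hyperplanes of $\N^*$ are triples covering each pair of seven points exactly once, so $\N^*=\F_7$.

(iv) For $\Q\in\{\Y,\W\}$ use (iii). For $\Q=\U_{3,5}$, parts (i) and (ii) give $Z(\N)=1$. For $\Q=\V$ the only possible $\mu$ is $(2,1,1,1)$. Then $k=3$, and as above every $5$-set contains exactly one triangle. So $Z(\N)=1+cp_2$ with $c\binom e2=\binom{e+3}5$.
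\end{proof}

A cactus matroid with no $\X$-minor has $a_1\le1$ or at most one non-zero $a_i$. In particular, if it is loopless of corank $e\ge2$, then its packing polynomial is $\xi_1^e$.

\begin{proposition}\label{prop:noX}
The class $\Ex(\PP,\X,\Y)$ is universal, and the class $\Ex(\PP,\X,\V,\W)$ is integrally universal.
\end{proposition}

\begin{proof}
For the first class, Lemma~\ref{lem:connected}(i) lets us take $G_e=\{1,p_{k-1},\xi_1^e\}$ for $e\ge2$ in Lemma~\ref{lem:levels}. The vectors $1$, $-q^{k-1}$ and $(1-q)^e$ are independent over $\QQ$, since $k\ge3$.

For the second class we may assume $d\geq 1$. By Lemma~\ref{lem:connected}(ii), the monomials in $p_0,p_1$ and the elements $\xi_0^{d-1}p_m$ with $2\le m<k$ form a generating family. The monomial $uq^m$ appears only in the specialization of $\xi_0^{d-1}p_m$, with coefficient one. So the family is free over every field.
\end{proof}

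\subsection{Relations among cactus matroids}
We extend $T$ and $Z$ linearly to formal combinations of matroids. The identity $(\overline\xi_0-\overline\xi_1)(\overline\xi_2-\overline\xi_3)=(\overline\xi_1-\overline\xi_2)^2$ shows that
\begin{equation}\label{eq:rho}
\rho=\ca{2,0;2}+\ca{2,1;1}+\ca{3,1;0}-\ca{3,0;1}-\ca{1,1;2}-\ca{2,2;0}
\end{equation}
satisfies $\oZ(\rho)=0$, and hence $T(\rho)=0$. The next lemma says that this is the only obstruction to independence in a minor-closed class of cactus matroids. It is the reason why the branching stops.

\begin{lemma}\label{lem:cactus}
Suppose that the Tutte polynomials of some distinct cactus matroids of the same size and rank are linearly dependent over a field. Then each member of $\cS$ is a minor of one of these matroids.
\end{lemma}

\begin{proof}
The substitution $x=1/q$, $y=(1+u)/(1-q)$ turns
\[
T\ca{a_1,\dots,a_d;c}=x^c\prod_i(y+x+\dots+x^{a_i})
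\]
into $q^{-k}(1-q)^{-d}\prod_i(1+uq^{a_i})$. So we have a non-trivial relation among the polynomials $\prod_i(1+uq^{a_i})$, this time without truncation. Discard the matroids with coefficient zero, and let $e$ be the largest number of non-zero $a_i$ in one of the others.

Dividing by $(1+u)^{d-e}$ and setting $u=-1$ gives a non-trivial relation among products $\prod_{i\le e}(1-q^{a_i})$. Two of these must have the same degree. So two distinct sequences $a_1\ge\dots\ge a_e\ge1$ occur with the same sum, and in particular $e\ge2$. They cannot both have $a_2=1$, and they cannot both have $a_1\le2$. Hence $\ca{2,2;0}$ and $\ca{3,1;0}$ occur as minors. If $e\ge3$, then so do $\ca{2,2,1;0}$ and $\ca{3,1,1;0}$. These have the minors $\ca{2,1;2}$ and $\ca{3,1;1}$, which contain the other four members of $\cS$.

Let $e=2$. After division by $(1+u)^{d-2}$ the relation reads
\[
\sum_{a\ge b\ge0}\gamma_{ab}\bigl(1+u(q^a+q^b)+u^2q^{a+b}\bigr)=0,
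\]
and $\ca{a,b;k-a-b}$ occurs as a minor whenever $\gamma_{ab}\ne0$. Call $s$ \emph{active} if $\gamma_{ab}\neq0$ for some pair with $a+b=s$. The coefficient of $u^2$ shows that each active $s$ has at least two such pairs. Therefore $s\ge2$, and
\[
f_s=\sum_{a+b=s}\gamma_{ab}(q^a+q^b)
\]
is non-zero. By symmetry, its lowest and highest exponents add up to $s$. The coefficient of $u$ gives $\sum_sf_s=0$, so there are at least three active values.

The smallest active value lies between $2$ and $k-2$. Of two pairs with this sum, one has $b\ge1$ and the other has $a\ge2$. This gives the minors $\ca{1,1;2}$ and $\ca{2,0;2}$. The second smallest lies between $3$ and $k-1$. Of two pairs with this sum, one has $a\ge2$ and $b\ge1$, and the other has $a\ge3$. This gives $\ca{2,1;1}$ and $\ca{3,0;1}$.
\end{proof}

\begin{proposition}\label{prop:D}
Every class $\cD(\Q,\N)$ is universal, and every class $\cD(\Y,\N)$ is integrally universal. If $k\ge5$ or $d\le2$, then the packing polynomials of the members of $\cD(\W,\N)_{n,k}$ are free over every field.
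\end{proposition}

\begin{proof}
Choose in $\cD(\Q,\N)_{n,k}$ all cactus matroids and, for each $j\le d-2$, one other matroid with exactly $j$ loops if there is one. By Lemma~\ref{lem:connected}(iv), their packing polynomials form a generating family. By Proposition~\ref{prop:tutte}, it is free over a field $K$ exactly when their Tutte polynomials are independent over $K$.

The Tutte polynomial of the $j$th additional matroid has lowest-degree part $\beta_j\,y^j(x+y)$, where $\beta_j>0$ is the $\beta$-invariant of its large component. This has degree $j+1<d$. All terms of the Tutte polynomial of a cactus matroid have degree at least $d$. So if every $\beta_j$ is non-zero in $K$, then a relation can involve only cactus matroids. There is no such relation, by Lemma~\ref{lem:cactus}.

This applies to $K=\QQ$. If $\Q=\Y$, then the large components are doubled circuits, so $\beta_j=1$. If $\Q=\W$, then there are no additional matroids for $k\ge5$ or $d\le1$. For $d=2$ the only one is $\W$ or $\Theta_{222}$, and both are series-parallel.
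\end{proof}

\subsection{The classes related to the Fano matroid}
The remaining classes require a congruence modulo $3$. Let
\[
\eta=\ca{2,0;2}-\ca{1,1;2}-\ca{3,0;1}-\ca{2,1;1}-\Theta_{222}.
\]
Since $Z(\Theta_{222})=1+3p_3$, we have
\begin{equation}\label{eq:eta}
\oZ(\eta)=-3-(3q+4q^3)u-2q^3u^2\equiv(u^2-u)q^3\pmod3 .
\end{equation}
The circuits of $\F_7^*$ are seven $4$-sets, and any two of them span. So $\F_7^*\in\cF$ and $Z(\F_7^*)=1+7p_3$. Therefore
\begin{equation}\label{eq:fano}
\oZ\ca{1,1,1;1}-\oZ(\F_7^*)\equiv(u^3-u)q^3=(1+u)(u^2-u)q^3\pmod3 .
\end{equation}
As $\oZ(\rho)=0$, the congruence \eqref{eq:eta} also holds for $\eta\pm\rho$. Modulo $3$ the three combinations have the following coefficients.
\[
\begin{array}{c|ccccccc}
&\ca{2,0;2}&\ca{1,1;2}&\ca{3,0;1}&\ca{2,1;1}&\ca{3,1;0}&\ca{2,2;0}&\Theta_{222}\\\hline
\eta&1&-1&-1&-1&0&0&-1\\
\eta+\rho&-1&1&1&0&1&-1&-1\\
\eta-\rho&0&0&0&1&-1&1&-1
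\end{array}
\]
Adding a loop to each matroid in the support of $\eta$, and adjoining $\F_7^*$ and $\ca{1,1,1;1}$, gives the set $\cR_1$. In the same way $\eta+\rho$ gives $\cR_2$.

\begin{proposition}\label{prop:fano}
The following classes are integrally universal:
\begin{enumerate}[\normalfont(I)]
\item the class $\Ex(\PP,\X,\U_{3,5},\V)$;
\item the classes $\cD(\W,\N)$ and $\cD(\W,\N)\cap\Ex(\N')$ listed in Theorem~\ref{thm:C}{\normalfont(c)} and {\normalfont(d)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cC$ be one of these classes. We use Lemmas~\ref{lem:levels} and~\ref{lem:connected}(iii), and work over a prime field.

In case (I), a loopless member of corank $e\ge2$ has packing polynomial $\xi_1^e$, $\xi_1^{e-1}$, or $1+cp_{k-1}$ as in \eqref{eq:table}. If $k\ge5$ or $e\ge5$ we take $G_e=\{\xi_1^e,\xi_1^{e-1}\}$. The vectors $(1-q)^e$ and $(1-q)^{e-1}$ are independent already modulo $q^2$.

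In case (II), a loopless member is a cactus matroid or is as in \eqref{eq:table}. The ranks $k\ge5$ are covered by Proposition~\ref{prop:D}, and for $k\le4$ there are no loopless members with $e\ge5$. So in both cases it remains to treat $k\in\{3,4\}$ and levels $e\le4$.

\smallskip
\emph{Rank three.} For $e=2,3,4$ take $G_e=\{\xi_1^e,\xi_1^{e-1},1+cp_2\}$, with $c=2,4,7$ respectively. The three vectors $\chi(g)$ have determinant $\binom e2-c=-1$. The one exception is $e=2$ in case (II), where we take $G_2=\{\xi_1^2,\xi_1\xi_2,1+2p_2\}$. The vectors $(1,-2,1)$, $(1,-1,-1)$, $(1,0,-2)$ have determinant $1$. So there is no relation.

\smallskip
\emph{Rank four.} Put $g_0=2p_1+3p_1^2+2p_1^3-7p_3$, so that $\xi_1^4=(1+14p_3)+2g_0$. We have
\begin{align*}
\chi(\xi_1)&=(1,-1,0,0),&\chi(\xi_1^2)&=(1,-2,1,0),&\chi(\xi_1^3)&=(1,-3,3,-1),\\
\chi(\xi_1^2\xi_2)&=(1,-2,0,2),&\chi(1+cp_3)&=(1,0,0,-c),&\chi(g_0)&=(0,-2,3,5).
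\end{align*}
In both cases take $G_4=\{\xi_1^3,1+14p_3,g_0\}$. Its vectors have maximal minors $3$ and $-11$, so there is no relation of level $4$.

In case (I), take $G_2=\{\xi_1^2,\xi_1,1+3p_3\}$, whose vectors have a maximal minor $\pm1$, and $G_3=\{\xi_1^3,1+7p_3,\xi_1^2\}$. In case (II), for $e\le3$, let $G_e$ consist exactly of the polynomials $Z(\M')$ with $\M'$ loopless and $\M'\oplus\U_{0,d-e}\in\cC_{n,4}$. Then $G_3\subseteq\{\xi_1^3,1+7p_3,\xi_1^2\xi_2\}$. A relation of level at most $2$ would give, after cancelling a power of $1+u$, a relation among members of $\cD(\W,\N)$ of corank at most two. Proposition~\ref{prop:D} rules this out.

So a relation must have level $3$. The relevant triple of vectors has a maximal minor $-3$ in case (I), and maximal minors $-6$ and $-27$ in case (II). Hence the field is $\mathbb F_3$. There the only dependence, up to a scalar, is $\chi(\xi_1^3)=\chi(1+7p_3)$. By \eqref{eq:fano}, the relation becomes
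\[
\overline h=(u^2-u)q^3,
\]
where $h$ is a combination of the elements $\xi_0^{2-e}g$ with $e\le2$ and $g\in G_e$.

In case (I) this gives $\chi(h)=2q^3$. But $\chi(h)$ is a combination of the vectors of $G_2$, whose last coordinates vanish modulo $3$. This is a contradiction.

In case (II), the class $\cC$ contains $\F_7^*$ and $\ca{1,1,1;1}$, since both occur in the relation. Moreover $h$ is the packing polynomial of a combination of corank two matroids $\M'$ with $\M'\oplus\U_{0,1}\in\cC$. Exactly one of $\eta$, $\eta+\rho$, $\eta-\rho$ does not involve $\N$ modulo $3$. It is a combination of members of $\cD(\W,\N)$ with the same specialization as $h$. By Proposition~\ref{prop:D} the two combinations coincide. There are three possibilities.
\begin{itemize}
\item If $\N$ is $\ca{3,1;0}$ or $\ca{2,2;0}$, the combination is $\eta$, and $\cR_1\subseteq\cC$.
\item If $\N=\ca{2,1;1}$, the combination is $\eta+\rho$, and $\cR_2\subseteq\cC$.
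\item Otherwise the combination is $\eta-\rho$, and $\cC$ contains $\ca{2,2,0;0}$, $\ca{1,1,1;1}$ and $\ca{3,1,0;0}$. These have the minors $\ca{2,0;2}$, $\ca{1,1;2}$ and $\ca{3,0;1}$, one of which is $\N$.
\end{itemize}
Each possibility contradicts the definition of $\cC$.
\end{proof}

\section{Proof of the classification}

\noindent We now show that no other classes are needed.

\begin{proposition}\label{prop:necessity}
Let $\cC$ be minor-closed. If its members with at most six elements form a universal class, then $\cC$ lies in one of the classes of Theorem~\ref{thm:A}. If its members with at most seven elements form an integrally universal class, then $\cC$ lies in one of the classes of Theorem~\ref{thm:C}.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:nu} at each size. Proposition~\ref{prop:tutte} lets us transfer relations and congruences from $\oZ$ to $T$.

\smallskip
\emph{Four elements.} By \cite[Example~3.2]{FS}, or by direct computation,
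\begin{equation}\label{eq:four}
T(\B)=T(\PP)+T(\PP^*)-T(\D)=T(\PP)+T(\PP^*)+T(\U_{2,4})-2\,T(\T_{2,4}).
\end{equation}
The invariant $\nu_{1,1}$ is $1$ on $\B$ and $0$ on the other matroids here. So if $\cC$ contains $\B$, $\PP$ and $\PP^*$, then it omits $\D$ and one of $\U_{2,4}$, $\T_{2,4}$. In the integral case, reducing modulo $2$ shows that it omits $\U_{2,4}$. Thus either $\cC$ lies in a class of item (a) of the relevant theorem, or it omits $\PP$ or $\PP^*$. Dualizing if necessary, we assume that $\cC\subseteq\cF$.

\smallskip
\emph{Five elements.} If $\cC$ omits one of $\ca{2,0;1}$, $\ca{1,1;1}$, $\ca{3,0;0}$, then we are done. Assume that it contains all three, and let $\kappa=\ca{2,0;1}-\ca{1,1;1}-\ca{3,0;0}$. Then $\nu_{1,2}(\kappa)=1$ and
\[
Z(\kappa)=(p_0p_2-p_1^2)-\omega,\qquad\text{where }\omega=1+2p_1-p_2 .
\]
In particular $\oZ(\kappa)=-\overline\omega$. The matroids in $\cQ\cup\{\X\}$ are loopless, so $\nu_{1,2}$ vanishes on them. Their packing polynomials are
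\[
\begin{array}{c|ccccc}
\M&\U_{3,5}&\V&\W&\Y&\X\\\hline
Z(\M)&1&1+p_2&1+2p_2&1+p_1&1+p_1+p_2
\end{array}
\]
Let $I=\cC\cap(\cQ\cup\{\X\})$. By Lemma~\ref{lem:nu}, $\omega$ is not in the rational span of $Z(I)$. Now $\omega=2Z(\Y)-Z(\V)$, and any three of the five polynomials, other than the first three, span $\QQ+\QQ p_1+\QQ p_2$. Hence $I$ is contained in one of
\[
\{\U_{3,5},\V,\W\},\qquad\{\U_{3,5},\Y\},\qquad\{\W,\Y\},\qquad\{\X,\Q\}\quad(\Q\in\cQ).
\]
The first three possibilities put $\cC$ in the three classes of Theorem~\ref{thm:A}(c).

In the integral case we also use the congruences
\[
\omega\equiv Z(\V)\ \ (\mathrm{mod}\ 2),\qquad 2\omega\equiv3Z(\U_{3,5})-Z(\W)\ \ (\mathrm{mod}\ 4),
\]
\[
\omega\equiv2Z(\X)-Z(\U_{3,5})\ \ (\mathrm{mod}\ 3).
\]
Each gives a congruence among Tutte polynomials that $\nu_{1,2}$ violates. So $I$ contains none of the sets $\{\V\}$, $\{\U_{3,5},\W\}$ and $\{\U_{3,5},\X\}$. Thus $I$ is contained in $\{\U_{3,5},\Y\}$, $\{\W,\Y\}$, $\{\X,\Y\}$ or $\{\X,\W\}$. The first two possibilities put $\cC$ in a class of Theorem~\ref{thm:C}(b).

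\smallskip
\emph{Six elements.} We are left with $I\subseteq\{\X,\Q\}$. The combination \eqref{eq:rho} has $T(\rho)=0$ and $\nu_{1,2}(\rho)=1$. So $\cC$ omits some $\N\in\cS$, and $\cC\subseteq\cD(\Q,\N)$. This proves the first assertion.

\smallskip
\emph{Seven elements.} In the integral case $\Q$ is $\Y$ or $\W$. By \eqref{eq:eta} and \eqref{eq:fano},
\[
T\ca{1,1,1;1}-T(\F_7^*)\equiv y\,T(\eta)=y\,T(\eta+\rho)\pmod3 .
\]
These are congruences among the Tutte polynomials of the members of $\cR_1$ and of $\cR_2$, and both involve $\ca{2,0,0;2}$. The invariant $\nu_{2,2}$ is $1$ on this matroid and $0$ on all other members of $\cR_1\cup\cR_2$. So $\cC$ omits a member of $\cR_1$ and a member of $\cR_2$. Hence it lies in a class of Theorem~\ref{thm:C}(c) or (d).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
The listed classes are universal, respectively integrally universal, by Propositions~\ref{prop:known}, \ref{prop:single}, \ref{prop:noX}, \ref{prop:D} and~\ref{prop:fano}, and by duality. Together with Proposition~\ref{prop:necessity}, this proves both characterizations and both tests on small members.

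Next we check that in each defining list no matroid is a proper minor of another. We may ignore the dual classes. All listed matroids with at least five elements lie in $\cF$, and cactus matroids have no minor in $\cQ$. The matroids $\F_7^*$ and $\Theta_{222}\oplus\U_{0,1}$ are binary and their rank three minors have no parallel pairs, so their only possible minor in $\cQ$ is $\W$. Finally, single-element deletions show that neither $\ca{3,1;0}$ nor $\ca{2,2;0}$ is a minor of a member of $\cR_1$, and that $\ca{2,1;1}$ is not a minor of a member of $\cR_2$. So the defining lists are exactly the lists of excluded minors.

Suppose that $\Ex(\mathcal A)\subseteq\Ex(\mathcal A')$ for two different lists from the same theorem. Let $m$ be the smallest size at which the lists differ. A member of $\mathcal A'$ of size $m$ has a minor in $\mathcal A$. This minor cannot be proper, since it would then also lie in $\mathcal A'$. So the size $m$ part of $\mathcal A'$ is strictly contained in that of $\mathcal A$. Inspection of the lists shows that this never happens. The parts of size four are pairwise incomparable when distinct. So are the parts of size five of lists that agree at size four. Lists that first differ at size six or seven each have exactly one member of that size. Thus the classes are pairwise incomparable. Their numbers are $3+2\cdot30=63$ and $2+2\cdot36=74$.

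The bounds on excluded minors in Theorem~\ref{thm:B} can be read off from Theorem~\ref{thm:A}. For sharpness, the members of $\cF\cap\Ex(\cQ)$ with at most five elements lie in every $\cD(\Q,\N)$. But this class contains $\cS$, so it is not universal. Likewise $\cD(\W,\ca{2,2;0})$ agrees on at most six elements with a class of Theorem~\ref{thm:C}(d). It contains $\cR_1$, so it is not integrally universal.
\end{proof}

\section{Final remarks and an open problem}\label{sec:final}

\subsection{Classes closed under duality}
A subclass of $\Ex(\PP)$ or $\Ex(\PP^*)$ that is closed under duality lies in $\Ex(\PP,\PP^*)$. This class is contained in $\Ex(\PP,\ca{2,0;1})$, because $\PP^*=\ca{2,0;0}$. So Theorem~\ref{thm:A} gives back the four classes of \cite{FS}. Theorem~\ref{thm:C} shows that over the integers there are only three maximal classes closed under minors and duality, namely $\Ex(\B)$, $\Ex(\D,\U_{2,4})$ and $\Ex(\PP,\PP^*)$.

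\subsection{Rational and integer coefficients}
The class that disappears is that of uniform matroids with loops and coloops added. By \eqref{eq:four},
\[
T(\T_{2,4})=\tfrac12\bigl(T(\U_{2,4})+T(\PP)+T(\PP^*)-T(\B)\bigr),
\]
and this is the unique expansion of $T(\T_{2,4})$ in terms of members of that class. Hence the basis theorem for that class \cite[Theorem~D]{FS}, and the rank criterion \cite[Proposition~3.4]{FS}, should be read with rational coefficients. We have used the rank criterion only in that form.

\subsection{Weaker closure properties}
Our arguments use both deletion and contraction to carry an obstruction on few elements to all larger matroids. We do not know what happens when only one of the two operations is available.

\begin{problem}
Describe the maximal universal classes among those closed under deletion. Are there finitely many?
\end{problem}

\end{document}
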